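\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Cell}{\mathcal{C}}
\newcommand{\di}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}

\begin{document}

\title[Signed solutions of the continuity equation]{Signed solutions of the
continuity equation: one-sided Osgood fields, and non-uniqueness under a
unique flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove uniqueness of signed measure solutions of the continuity equation for
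Borel vector fields which satisfy a one-sided Osgood condition. We then show
that this condition cannot be traded for uniqueness of trajectories. For every
concave non-Osgood modulus, and in every dimension, there is a vector field with
that modulus and a unique flow for which the equation has a nonzero integrable
solution with zero datum. In dimension at least two the solution can be
continuous, or else the field can be divergence free and the solution in every
$L^p$, $p<\infty$. This answers a question of Bonicatto and Gusev.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The continuity equation
\begin{equation}\label{ce}
\begin{cases}
\di_t\rho+\diver(b\,\rho)=0 & \text{in }(0,T)\times\RN,\\
\rho(0,\cdot)=\rho_0 & \text{in }\RN,
\end{cases}
\end{equation}
describes a mass which is carried along the \emph{trajectories} of $b$, that is,
along the solutions of $\dot\gamma(t)=b(t,\gamma(t))$. For nonnegative measures
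this description is exact, by the superposition principle
\cite[Theorem 8.2.1]{AGS}, and so uniqueness of trajectories gives uniqueness
for \eqref{ce}. The positive and negative parts of a signed solution need not be
solutions, and in the signed case uniqueness has to be proved by other means.

\medskip\noindent
By a \emph{modulus} we mean a continuous nondecreasing function
$\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$. It is \emph{Osgood} if
$\int_0^1 ds/\omega(s)=\infty$. Bahouri and Chemin \cite{BC} proved uniqueness
of signed solutions for divergence free log-Lipschitz fields. Ambrosio and
Bernard \cite{AB} proved it for bounded fields under an Osgood bound on
$|\langle b(t,x)-b(t,y),x-y\rangle|$. Clop, Jylh\"a, Mateu and Orobitg
\cite{CJMO} covered unbounded fields with an Osgood modulus of continuity on
balls and with growth $|b(t,x)|\le C\,G(|x|)$, $\int^\infty ds/G(s)=\infty$.
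All these conditions are two-sided, and they force $b(t,\cdot)$ to be continuous
(for the condition of \cite{AB}, see \cite{BG}). One-sided conditions have been
studied in the Lipschitz case \cite{BJ,BJM}. Our first result requires
only one side of each bound, and no continuity.

\begin{theorem}\label{thmU}
Let $b:(0,T)\times\RN\to\RN$ be a Borel vector field. Assume that for every
$R>0$ there are an Osgood modulus $\omega_R$ and a Borel function $C_R\ge0$ such
that, for a.e.\ $t$ and all $x,y\in B_R$,
\begin{equation}\label{O}\tag{O}
\langle b(t,x)-b(t,y),x-y\rangle\le C_R(t)\,|x-y|\,\omega_R(|x-y|).
\end{equation}
Let $\rho$ be a weak solution of \eqref{ce} (see Definition \ref{defsol}) with
\begin{equation}\label{I}\tag{I}
\int_0^T C_R(t)\,|\rho_t|(B_R)\,dt<\infty\qquad\text{for every }R>0.
\end{equation}
Then $|\rho|$ is a subsolution: for every nonnegative
$\varphi\in C^1_c([0,T]\times\RN)$ and a.e.\ $t$,
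\begin{equation}\label{kato}
\int\varphi(t,\cdot)\,d|\rho_t|\le\int\varphi(0,\cdot)\,d|\rho_0|
+\int_0^t\!\!\int\big(\di_t\varphi+\langle b,\nabla\varphi\rangle\big)\,d|\rho_s|\,ds.
\end{equation}
Assume in addition that
\begin{equation}\label{G}\tag{G}
\langle b(t,x),x\rangle\ge-g(t)\,|x|\,G(|x|)\qquad\text{for }|x|\ge1,
\end{equation}
where $0\le g\in L^1(0,T)$, and $G>0$ is continuous with
$\int_1^\infty ds/G(s)=\infty$. Then $|\rho_t|(\RN)\le|\rho_0|(\RN)$ for a.e.\
$t$. In particular, \eqref{ce} has at most one weak solution satisfying
\eqref{I}.
\end{theorem}

\noindent
Condition \eqref{I} holds if $C_R\in L^\infty$, and also if $C_R\in L^1$ and
$|\rho_t|(B_R)$ is bounded in time. Thus Theorem \ref{thmU} contains the
uniqueness theorems of \cite{AB} and \cite{CJMO}. It places no restriction on
$\rho$ at infinity. The proof uses the transport distances with concave cost of
Seis \cite{Seis} and of \cite{CJMO}. The new point is that the mutual
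singularity of $\rho_t^+$ and $\rho_t^-$ can replace the commutator estimate, in
which the continuity of $b$ was used. Related matching estimates appear in
the work of Colombo and Sorella \cite{CS} on Sobolev fields. An extension of the
Osgood condition in a different direction, for bounded solutions and divergence
free fields, is due to De Philippis and Franchi \cite{DF}.

\medskip\noindent
One would like to have no quantitative assumption at all. Ambrosio and Bernard
\cite{AB} asked whether a flow of homeomorphisms is enough for uniqueness of
signed solutions. Bonicatto and Gusev \cite{BG} gave counterexamples with
discontinuous fields. They also proved that the answer is positive for
continuous autonomous fields on the line, and asked whether
\emph{uniqueness of trajectories implies uniqueness for \eqref{ce} whenever $b$
is continuous}. Our main result says that it does not, and that it fails as
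soon as the Osgood condition does.

\begin{theorem}\label{thmN}
Let $T>0$, and let $\omega$ be a concave modulus with
$\int_0^1ds/\omega(s)<\infty$. There are a compactly supported vector field
$b:\R\times\RN\to\RN$ with
\begin{equation}\label{modb}
|b(t,x)-b(s,y)|\le C\,\omega(|t-s|+|x-y|),
\end{equation}
and a compactly supported weak solution $\rho\not\equiv0$ of \eqref{ce} with
$\rho_0=0$, such that exactly one trajectory of $b$ passes through each point of
$\R\times\RN$, and the flow of $b$ consists of homeomorphisms. This can be
achieved in each of the following situations:
\begin{itemize}
\item[(a)] $n=1$ and $\rho\in C([0,T];L^1(\R))$;
\item[(b)] $n\ge2$, $\diver b=0$, and $\rho\in C([0,T];L^p(\RN))$ for every
$1\le p<\infty$;
\item[(c)] $n\ge2$ and $\rho$ is continuous on $[0,T]\times\RN$.
\end{itemize}
\end{theorem}

\noindent
Together, the two theorems settle the question for each concave modulus
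$\omega$ and each $n\ge1$: \emph{uniqueness of trajectories implies uniqueness
of signed solutions for all bounded fields with modulus $\omega$ if and only if
$\omega$ is Osgood.} The exponents in (a) and (b) cannot be improved in general,
and there are autonomous counterexamples in every dimension $n\ge2$; see Section
\ref{further}. Part (a) also gives a one-dimensional example with total
variation bounded in time, which the one-dimensional example of \cite{BG} does
not have.

\medskip\noindent
For every concave non-Osgood modulus, divergence free fields with non-unique
solutions were recently constructed by Colombo and Kumar \cite{CK} (nonnegative
integrable solutions) and by Liss, Luan and Tan \cite{LLT} (bounded solutions).
By the superposition principle, trajectories are not unique in those examples.
Colombo and Sorella \cite[Theorem 1.5]{CS} found a continuous field with a signed
solution which is not a superposition of trajectories, but it too is assembled
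from fields with non-unique trajectories.

\medskip\noindent
To prove Theorem \ref{thmN}, we start from a density $\diver R$ which is created
by an instantaneous flux $R$, in violation of the equation. We squeeze $R$ by a
smooth flow, cut the result into small pieces, release the pieces at different
times, and undo the squeezing. Then we treat each piece in the same way. The
total flux tends to zero, and the limit is a solution. A trajectory meets only a
bounded number of the pieces, and these are too small for it to drift.
Mixing and unmixing in finite time goes back to Depauw \cite{Dep}, and the
successive reduction of a flux error is familiar from convex integration
\cite{MS}. The time needed for squeezing is controlled by
$\int_0 ds/\omega(s)$, as in \cite{CK,LLT}. The incompressible squeezing is a
version of the Peano snake of Alberti, Crippa and Mazzucato \cite{ACM}.

\medskip\noindent
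Section \ref{prelim} fixes the notion of solution, and Section \ref{ot} contains
the estimate from optimal transport. Theorem \ref{thmU} is proved in Section
\ref{proofU}. The squeezing flows are built in Section \ref{squeezing}, and are
used in Section \ref{proofN} to prove Theorem \ref{thmN}. Section \ref{further}
deals with autonomous fields and with optimality.

\section{Weak solutions and their regularization}\label{prelim}

\noindent
We write $B_R$ for the open ball of radius $R$ about the origin, $\M(\RN)$ for
the finite signed measures with the norm $\|\mu\|_{TV}=|\mu|(\RN)$, and
$X_\sharp\mu$ for the push-forward of $\mu$ under $X$. Absolutely continuous
measures are identified with their densities. We denote by $\eta_\alpha$,
$0<\alpha<1$, a standard even, nonnegative mollifier supported in $B_\alpha$.

\begin{definition}\label{defsol}
Let $\rho_0$ be a locally finite signed measure. A Borel family
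$(\rho_t)_{0<t<T}$ of such measures is a \emph{weak solution} of \eqref{ce} if
$\int_0^T\int_{B_R}(1+|b|)\,d|\rho_t|\,dt<\infty$ for every $R$, and
\[
\int_0^T\!\!\int\big(\di_t\xi+\langle b,\nabla\xi\rangle\big)\,d\rho_t\,dt
+\int\xi(0,\cdot)\,d\rho_0=0
\qquad\text{for all }\xi\in C_c^\infty([0,T)\times\RN).
\]
\end{definition}

\noindent
By approximation, test functions of class $C^1_c$ are also admissible.

\begin{lemma}\label{reg}
Let $\rho$ be a weak solution and $0\le\varphi\in C^1_c([0,T]\times\RN)$. Set
$\mu_t=\varphi(t,\cdot)\rho_t$, and let
$a=(\di_t\varphi+\langle b,\nabla\varphi\rangle)/\varphi$ where $\varphi>0$ and
$a=0$ elsewhere. Then $\eta_\alpha*\mu_t$ agrees for a.e.\ $t$ with an
absolutely continuous curve $\mu^\alpha:[0,T]\to L^1(\RN)$ which starts at
$\eta_\alpha*\mu_0$. This curve is differentiable in $L^1$ for a.e.\ $t$, with
\[
\di_t\mu^\alpha_t=-\diver\big(\eta_\alpha*(b\mu_t)\big)+\eta_\alpha*(a\mu_t).
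\]
\end{lemma}

\begin{proof}
For $0<t<T$ the derivatives of $\varphi$ vanish at its zeros, so
$a\mu_t=(\di_t\varphi+\langle b,\nabla\varphi\rangle)\rho_t$. The test functions
$\zeta(t)\varphi(t,x)\eta_\alpha(y-x)$ give the identity and the initial value
in the weak sense. The right hand side has $L^1$ norm at most
$C_\alpha\int(|b|+|a|)\,d|\mu_t|$, which is integrable in time. Hence
$\mu^\alpha$ is the primitive of a Bochner integrable function.
\end{proof}

\section{An estimate from optimal transport}\label{ot}

\noindent
Fix an Osgood modulus $\omega$ and $\beta,\delta>0$. As in \cite{CJMO}, we use
the cost
\[
c(r)=\beta\int_0^r\frac{ds}{\omega(s)+\delta},
\]
which is increasing, concave and $C^1$, with $c'\le\beta/\delta$. For
$\mu\in\M(\RN)$ we set
\[
\|\mu\|_{\beta,\delta}=\max\Big\{\int v\,d\mu:\ |v|\le1,\
|v(x)-v(y)|\le c(|x-y|)\Big\}\le\|\mu\|_{TV}.
\]
Admissible functions $v$ are $\beta/\delta$-Lipschitz, and therefore
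\begin{equation}\label{limalpha}
\|\eta_\alpha*\mu\|_{\beta,\delta}\to\|\mu\|_{\beta,\delta}
\qquad\text{as }\alpha\to0.
\end{equation}
A $K$-Lipschitz function with $|v|\le1$ is admissible once $c(2/K)\ge2$, by
concavity. The Osgood condition guarantees this for small $\delta$. Hence, for
each fixed $\beta$,
\begin{equation}\label{limdelta}
\|\mu\|_{\beta,\delta}\to\|\mu\|_{TV}\qquad\text{as }\delta\to0.
\end{equation}
We recall the Kantorovich--Rubinstein theorem \cite[Theorem 5.10]{Vil}. Given
two nonnegative measures of equal finite mass on a Polish space with a bounded
metric $\mathsf d$, there is a coupling $\pi$ of them for which
$\int\mathsf d\,d\pi$ equals the maximum, over $1$-Lipschitz functions $v$, of
the difference of the two integrals of $v$. Every maximizer satisfies
$v(x)-v(y)=\mathsf d(x,y)$ for $\pi$-a.e.\ $(x,y)$.

\begin{lemma}\label{key}
Let $\mu\in\M(\RN)$ be concentrated on $B_R$. Let $b\in L^1(|\mu|;\RN)$ be a
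Borel field with $\langle b(x)-b(y),x-y\rangle\le C|x-y|\,\omega(|x-y|)$ for
$x,y\in B_R$. If $v_\alpha$ is a maximizer for
$\|\eta_\alpha*\mu\|_{\beta,\delta}$, then
\[
\limsup_{\alpha\to0}\int\big\langle\nabla v_\alpha,\eta_\alpha*(b\mu)\big\rangle\,dx
\le\beta\,C\,\|\mu\|_{TV}.
\]
\end{lemma}

\begin{proof}
Following \cite{CJMO}, we add a point $\Diamond$ to $\RN$. We use the metric
$\mathsf d(x,y)=\min\{c(|x-y|),2\}$, $\mathsf d(x,\Diamond)=1$. The admissible
functions are exactly the $1$-Lipschitz functions which vanish at $\Diamond$.
Write $v=v_\alpha$, and let $\pi$ be an optimal coupling of
\[
\eta_\alpha*\mu^++\mu^-(\RN)\,\delta_\Diamond\qquad\text{and}\qquad
\eta_\alpha*\mu^-+\mu^+(\RN)\,\delta_\Diamond .
\]
By disintegration we extend $\pi$ to a measure $\tilde\pi$ on quadruples
$(x',x,y,y')$ with the following marginals. On $\{x\ne\Diamond\}$ the pair
$(x',x)$ has law $\eta_\alpha(x-x')\,dx\,d\mu^+(x')$, and $x'=\Diamond$ when
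$x=\Diamond$. The same holds for $(y',y)$ with $\mu^-$. Then the integral in the
statement equals $\int\Theta\,d\tilde\pi$, where
\[
\Theta=\langle\nabla v(x),b(x')\rangle-\langle\nabla v(y),b(y')\rangle,
\]
and terms evaluated at $\Diamond$ are zero. The gradients exist
$\tilde\pi$-a.e.\ by Rademacher's theorem, and
$|\Theta|\le\frac\beta\delta(|b(x')|+|b(y')|)$.

Almost everywhere $v(x)-v(y)=\mathsf d(x,y)$. If one of $x,y$ is $\Diamond$, or
if $c(|x-y|)\ge2$, then $|v|=1$ at those of the two points which lie in $\RN$.
These are extremum points of $v$, and so $\Theta=0$. In the remaining case, if
$x\neq y$, then $v-c(|\cdot-y|)$ has a maximum at $x$ and $v+c(|x-\cdot|)$ has a
minimum at $y$. Hence
\begin{equation}\label{Theta}
\Theta=c'(|x-y|)\Big\langle b(x')-b(y'),\frac{x-y}{|x-y|}\Big\rangle .
\end{equation}

Given $\eps>0$, choose disjoint compact sets $K^\pm$ with
$\mu^\pm(\RN\setminus K^\pm)<\eps$, and $r>0$ not larger than their distance.
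The set $\mathcal N=\{x',y'\in\RN,\ |x'-y'|<r\}$ has
$\tilde\pi(\mathcal N)\le2\eps$, because on it $x'\notin K^+$ or
$y'\notin K^-$. The laws of $x'$ and $y'$ do not depend on $\alpha$, so
$\int_{\mathcal N}|\Theta|\,d\tilde\pi\to0$ as $\eps\to0$, uniformly in
$\alpha$.

Now let $\alpha<r/4$ be so small that $\omega(s+2\alpha)\le\omega(s)+\delta$ for
$0\le s\le2R+2$. Outside $\mathcal N$, either $\Theta=0$ or \eqref{Theta}
holds. In the second case the unit vectors along $x-y$ and $x'-y'$ differ by at
most $4\alpha/r$, and $c'(|x-y|)\,\omega(|x'-y'|)\le\beta$. Therefore
\[
\Theta\le\beta C+\frac{4\alpha\beta}{r\delta}\big(|b(x')|+|b(y')|\big)
\qquad\text{outside }\mathcal N.
\]
The total mass of $\tilde\pi$ is $\|\mu\|_{TV}$. We conclude by letting
$\alpha\to0$ and then $\eps\to0$.
\end{proof}

\section{Proof of Theorem \ref{thmU}}\label{proofU}

\noindent
Let $\varphi$ be supported in $[0,T]\times B_R$, and let $\mu_t$, $a$ and
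$\mu^\alpha_t$ be as in Lemma \ref{reg}. We use the norms of Section \ref{ot}
with $\omega=\omega_R$, and we let $\alpha\to0$ along a fixed sequence. The
function $D_\alpha(t)=\|\mu_t^\alpha\|_{\beta,\delta}$ is absolutely continuous.
If $v_\alpha$ is a maximizer at time $t$, then
$D_\alpha(s)\ge\int v_\alpha\mu_s^\alpha\,dx$ for all $s$, with equality at
$s=t$. Thus, for a.e.\ $t$,
\begin{equation}\label{Dprime}
D_\alpha'(t)=\int\big\langle\nabla v_\alpha,\eta_\alpha*(b\mu_t)\big\rangle\,dx
+\int(\eta_\alpha*v_\alpha)\,a\,d\mu_t .
\end{equation}
Let $w=(\eta_\alpha*v_\alpha)\,d\mu_t/d|\mu_t|$. Then $0\le1-w\le2$ and
$\int(1-w)\,d|\mu_t|=\|\mu_t\|_{TV}-D_\alpha(t)$. For any $K>0$, the last term
of \eqref{Dprime} is therefore
\[
\int aw\,d|\mu_t|\le\int a\,d|\mu_t|+K\big(\|\mu_t\|_{TV}-D_\alpha(t)\big)
+2\int_{\{|a|>K\}}|a|\,d|\mu_t| .
\]
Moreover $|D_\alpha'(t)|\le\int(\frac\beta\delta|b|+|a|)\,d|\mu_t|$, which is
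integrable and independent of $\alpha$. We integrate \eqref{Dprime} and let
$\alpha\to0$, using Lemma \ref{key}, \eqref{limalpha} and Fatou's lemma. For
a.e.\ $t$ we get
\begin{align*}
\|\mu_t\|_{\beta,\delta}\le{}&\|\mu_0\|_{TV}+\int_0^t\!\!\int a\,d|\mu_s|\,ds
+\beta\int_0^TC_R(s)\,\|\mu_s\|_{TV}\,ds\\
&+K\int_0^T\big(\|\mu_s\|_{TV}-\|\mu_s\|_{\beta,\delta}\big)\,ds
+2\int_0^T\!\!\int_{\{|a|>K\}}|a|\,d|\mu_s|\,ds .
\end{align*}
Now let $\delta\to0$, then $\beta\to0$, and then $K\to\infty$. By
\eqref{limdelta}, \eqref{I} and dominated convergence the last three terms
disappear, and what remains is \eqref{kato}.

\medskip\noindent
Assume now \eqref{G}. Taking $\varphi$ independent of time in \eqref{kato}, we
see that $|\rho_t|(B_R)$ is essentially bounded in $t$ for each $R$. Choose
continuous functions $g_j\ge0$ with $g_j\to g$ in $L^1(0,T)$, and let
$A=\sup_j\|g_j\|_{L^1}$ and $\Gamma(r)=\int_1^{\max\{r,1\}}ds/G(s)$. Given $K>A$,
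take a smooth nonincreasing $\zeta$ which equals $1$ on $(-\infty,K]$ and $0$ on
$[K+1,\infty)$. The functions
\[
\varphi_j(t,x)=\zeta\Big(\Gamma(|x|)+\int_0^tg_j(s)\,ds\Big)
\]
are $C^1$ and are supported in a fixed ball. By \eqref{G},
$\di_t\varphi_j+\langle b,\nabla\varphi_j\rangle\le\|\zeta'\|_\infty|g_j-g|$.
Letting $j\to\infty$ in \eqref{kato} gives
$|\rho_t|(\{\Gamma(|x|)\le K-A\})\le|\rho_0|(\RN)$ for a.e.\ $t$, and we let
$K\to\infty$. Uniqueness follows by linearity. \qed

\medskip\noindent
Existence is standard when $b(t,\cdot)$ is continuous, the functions $C_R$ and
$\sup_{B_R}|b(t,\cdot)|$ are in $L^1(0,T)$, and
$|\langle b,x\rangle|\le g(t)|x|G(|x|)$ for $|x|\ge1$. In that case
Carath\'eodory's theorem and \eqref{O} give a unique forward flow $X_t$. For
$\rho_0\in\M(\RN)$ the chain rule shows that $(X_t)_\sharp\rho_0$ is a solution,
and by Theorem \ref{thmU} it is the only one satisfying \eqref{I}.

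\section{Squeezing a cube}\label{squeezing}

\noindent
Let $P_0=[-1,1]^n$ and $P=[-2,2]^n$. A \emph{profile} is a smooth function
$\varphi$ supported in $P_0$ with $|\varphi|\le1$ and $|\nabla\varphi|\le1$. We
need flows which contract $P$ in a given direction by an arbitrarily small factor
$\lambda$. It is essential that the constant $\Lambda$ below depends neither on
$m$ nor on $d$.

\begin{proposition}\label{squeeze}
There is $\Lambda=\Lambda(n)\ge1$ with the following property. Let $d\ge1$, with
$d=1$ if $n=1$. Then there are $L>2$ and $\Lambda'$ such that, for each
$i\in\{1,\dots,n\}$, one can find fields $w_j\in C_c^\infty((0,1)\times Q;\RN)$,
$j\ge0$, where $Q=(-L,L)^n$, which satisfy
\begin{equation}\label{wj}
|w_j|+|\di_tw_j|\le\Lambda'5^{-j},\qquad|Dw_j|\le\Lambda',
\end{equation}
and have the properties below. Here $m\ge1$ is arbitrary, $\Psi$ is obtained by
following $w_0,\dots,w_m$ for unit time each, $\lambda=d\,5^{-m}$, and
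$\Delta=\lambda$ if $n=1$, while $\Delta=d^n$ if $n\ge2$.
\begin{itemize}
\item[(i)] On $P$ we have $\det D\Psi=\Delta$ and $|\di_i\Psi|\le\Lambda\lambda$.
On $\Psi(P)$ we have $|D\Psi^{-1}|\le\Lambda/\lambda$.
\item[(ii)] For every profile $\varphi$, the field
$V=\Delta^{-1}(\varphi\,\di_i\Psi)\circ\Psi^{-1}$ satisfies
$|V|\le\Lambda\lambda/\Delta$ and $|DV|\le\Lambda/\Delta$.
\item[(iii)] If $n\ge2$, then $\diver w_j=0$ for $j\ge1$, and $w_0=0$ when $d=1$.
\end{itemize}
\end{proposition}

\noindent
By a change of variables, the field in (ii) satisfies
\begin{equation}\label{pushflux}
\diver V=\Psi_\sharp\big(\diver(\varphi\,e_i)\big),\qquad
\|V\|_{L^1}\le\Lambda\lambda\,\|\varphi\|_{L^1}.
\end{equation}
The main case is the planar one. The two shapes and the $5\times5$ subdivision
used below are the idea of the Peano snake in \cite{ACM}. We give the
construction in full because we need bounds on the flow itself.

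\begin{lemma}\label{snake}
There are $\theta\in(0,\frac14)$, $C>0$ and divergence free fields
$u_m\in C_c^\infty((0,1)\times(-1,1)^2;\R^2)$, $m\ge0$, with
$|u_m|+|\di_tu_m|\le C5^{-m}$ and $|Du_m|\le C$, for which the following holds.
If $E_m$ is obtained by following $u_0,\dots,u_{m-1}$, then on
$E_m\big([-\frac12,\frac12]\times[-\theta,\theta]\big)$
\begin{equation}\label{snakebounds}
|DE_m^{-1}|\le C5^m,\qquad|(\di_2E_m)\circ E_m^{-1}|\le C5^{-m},\qquad
\big|D\big((\di_2E_m)\circ E_m^{-1}\big)\big|\le C.
\end{equation}
\end{lemma}

\begin{proof}
Let $U=[-\frac12,\frac12]^2$ and
$S_\theta=[-\frac12,\frac12]\times[-\theta,\theta]$. A \emph{band} is a smooth
embedding $e:S_{2\theta}\to U$ which preserves area and orientation, such that
$e^{-1}(\di U)$ consists of the two short sides of $S_{2\theta}$, and such that
the core $e(\cdot,0)$ divides $U$ into two parts of equal area.

\smallskip\noindent
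\emph{Step 1: three models.} Let $e_0$ be the identity. Choose a smooth simple
arc $\gamma$, interior to $U$ except for its ends, which bisects the area of $U$
and satisfies $\gamma(s)=(s,0)$ near $s=-\frac12$ and $\gamma(s)=(0,s)$ near
$s=\frac12$. Let $\nu$ be its left unit normal and $\kappa$ its curvature. Set
$e_+(s,r)=\gamma(s)+p(s,r)\nu(s)$, where $p$ is the small solution of
$|\gamma'|(p-\kappa p^2/2)=r$. The Jacobian of $e_+$ is $1$, so $e_+$ is a band
if $\theta$ is small. Define $e_-$ in the same way from the mirror image of
$\gamma$ in the horizontal axis. Each $e_\sigma$, $\sigma\in\{0,+,-\}$, is the
identity near the left side, and is the rotation by $0$ or $\pm\pi/2$ near the
right side.

\smallskip\noindent
\emph{Step 2: chains.} A \emph{chain of level $m$} is an ordering
$U_1,U_2,\dots$ of all the $25^m$ squares of side $5^{-m}$ which tile $U$, in
which consecutive squares share a side. It is required to enter $U$ at the
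midpoint of the left side, and to leave at the midpoint of another side. Each
$U_l$ then has an entry side and a different exit side. Let $T_l:U\to U_l$ be the
orientation preserving similarity which takes the left side to the entry side.
Let $\sigma_l$ be such that $T_l\circ e_{\sigma_l}$ ends on the exit side. Divide
$[-\frac12,\frac12]$ into $25^m$ equal intervals with midpoints $s_l$, and on the
$l$-th interval set
\begin{equation}\label{chain}
E(s,r)=T_l\big(e_{\sigma_l}(25^m(s-s_l),r)\big).
\end{equation}
Near each junction the two formulas give the same affine map, and the Jacobian
is $1$. The core bisects every $U_l$, leaving one half on its left and one on its
right. So $E$ is a band. The bounds \eqref{snakebounds} for $E$ are immediate
from \eqref{chain}, since $T_l$ has ratio $5^{-m}$ and there are only three
models.

Labelling squares by column and row, the lists
\begin{gather*}
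13,14,15,25,24,23,22,12,11,21,31,32,33,34,35,45,55,54,44,43,42,41,51,52,53,\\
13,14,15,25,24,23,22,12,11,21,31,41,51,52,42,32,33,43,53,54,55,45,44,34,35,
\end{gather*}
and the mirror image of the second one, are chains of level $1$. They leave
through the right, top and bottom sides. Call their bands $\hat e_0$, $\hat e_+$
and $\hat e_-$. Starting from $\tilde E_0=e_0$, we obtain $\tilde E_{m+1}$ by
replacing each $e_{\sigma_l}$ by $\hat e_{\sigma_l}$ in the formula \eqref{chain}
for $\tilde E_m$. Then $\tilde E_m$ is the band of a chain of level $m$. It
remains to find $u_m$ whose time-one map takes $\tilde E_m$ to $\tilde E_{m+1}$
on $S_\theta$.

\smallskip\noindent
\emph{Step 3: the junctions.} Consider the Hamiltonian
$(\log5)\,x_1x_2\,\zeta(|x|)$, where the cut-off $\zeta(|x|)$ is supported in
$B_{1/4}$ and equals $1$ on $B_{1/8}$. Its flow preserves each quadrant. For
small $\theta$, its time-one map is $(5x_1,x_2/5)$ near
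$\{0\}\times[-2\theta,2\theta]$. Perform this flow about the entry point and the
exit point of $e_\sigma$, with the first axis in the direction of crossing. We
obtain an area preserving diffeomorphism $H_\sigma$ of $U$. The bands
$H_\sigma\circ e_\sigma$ and $\hat e_\sigma$ coincide near both short sides.

\smallskip\noindent
\emph{Step 4: the interior.} Write $e=H_\sigma\circ e_\sigma$. Consider the map
which equals $\hat e_\sigma\circ e^{-1}$ near $e(S_\theta)$ and the identity near
$\di U$. By the smooth Schoenflies theorem it extends, over the two components of
$\operatorname{int}U\setminus e(S_\theta)$, to a diffeomorphism $\Phi_\sigma$ of
$U$. Each component has area $\frac12-\theta$, and so does its image. We now use
two classical facts.
\begin{itemize}
\item Two area forms on a connected open planar set, which agree outside a
compact subset and have the same integral, differ by a compactly supported
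diffeomorphism (Moser's argument \cite{Mos}).
\item Every compactly supported area preserving diffeomorphism of an open square
is the time-one map of a smooth, compactly supported, time dependent, divergence
free field (Smale's theorem \cite{Sma}, followed by Moser's argument with a
parameter).
\end{itemize}
By the first fact, applied in each component, we can make $\Phi_\sigma$ area
preserving. By the second it is the time-one map of a field $z_\sigma$ with
compact support in the interior of $U$. By construction
$\Phi_\sigma\circ H_\sigma\circ e_\sigma=\hat e_\sigma$ on $S_\theta$.

\smallskip
We can now define $u_m$. During $(0,\frac12)$ we run the flow of Step 3, scaled
by $5^{-m}$, about all the entry and exit points of the chain of level $m$. These
flows have disjoint supports, and they act on $U_l$ as
$T_l\circ H_{\sigma_l}\circ T_l^{-1}$. During $(\frac12,1)$ we run in each $U_l$
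the image of $z_{\sigma_l}$ under $T_l$. In both halves we use a smooth change of
time which makes the field vanish near the endpoints. Then $E_m=\tilde E_m$ on
$S_\theta$ by induction. The bounds on $u_m$ hold because at each time it is a
sum of disjointly supported copies, at scale $5^{-m}$, of finitely many fixed
fields.
\end{proof}

\begin{proof}[Proof of Proposition \ref{squeeze}]
For $n=1$ take $L=3$, $w_0=0$ and
$w_j(t,x)=-(\log5)\,\zeta_1(t)\,x\,\zeta_2(5^{j-1}x)$ for $j\geq1$. Here
$\zeta_1\in C_c^\infty(0,1)$ is nonnegative with integral $1$, and
$\zeta_2\in C_c^\infty(-3,3)$ equals $1$ on $P$. Then $\Psi(x)=\lambda x$ on $P$,
and all the claims are clear.

For $n\ge2$ we may assume $i=2$. If $n\ge3$, regard $u_m$ as a field on $\RN$,
and multiply it by a cut-off in $(x_3,\dots,x_n)$ which is supported in
$(-1,1)^{n-2}$ and equals $1$ on $[-\frac12,\frac12]^{n-2}$. The field stays
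divergence free. On $[-\theta,\theta]^n$ its flow is $E_m$ in the first two
variables and the identity in the others, and we still call it $E_m$. Let
$L=2d/\theta$ and $w_j(t,x)=L\,u_{j-1}(t,x/L)$ for $j\ge1$. Let $w_0$ be a field
supported in $Q$ whose time-one map is $x\mapsto dx$ on $P$, with $w_0=0$ if
$d=1$. Then $\Psi(x)=L\,E_m(\theta x/2)$ on $P$. So \eqref{snakebounds} gives
(i), and also $|DY|\le C$ on $\Psi(P)$ for $Y=(\di_i\Psi)\circ\Psi^{-1}$, with
constants independent of $d$ and $m$. Since
$V=\Delta^{-1}(\varphi\circ\Psi^{-1})\,Y$, (ii) follows after enlarging
$\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{thmN}}\label{proofN}

\noindent
We treat the three cases together, and begin with the parameters. Fix
$\chi\in C_c^\infty((-1,1)^n)$ with $\chi\ge0$ and
$\sum_{z\in\Z^n}\chi(\cdot-z)=1$, and let
\[
C_0=1+\|\nabla\chi\|_\infty,\qquad C_1=2n5^nC_0\Lambda^2 .
\]
In cases (a) and (b) take $d=1$. In case (c) take $d^n=2C_1$. Proposition
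\ref{squeeze} then provides $L$ and $\Lambda'$. Choose an integer
$M\ge\max\{L,2C_0\Lambda\}$, and set
\[
N=n5^nM,\qquad\eps=\frac1{2N\Lambda}.
\]
Choose an integer $q\ge\max\{4L,\,2/\eps+3\}$, and set
\[
q_k=2^kq,\qquad h_0=T,\qquad h_{k+1}=\frac{h_k}{3Nq_k^n}.
\]
The failure of the Osgood condition enters only through the fact that
\[
H(\ell):=\sum_{j\ge0}\frac{5^{-j}\ell}{\omega(5^{-j}\ell)}
\le\frac54\int_0^\ell\frac{ds}{\omega(s)}\longrightarrow0
\qquad\text{as }\ell\to0 .
\]
Take $\ell_0>0$ with $\omega(\ell_0)\le1$ and $H(\ell_0)\le h_0/3$. Given
$\ell_k$, choose $m_k$ so large that $\lambda_k=d\,5^{-m_k}$ and
$\ell_{k+1}=\eps\lambda_k\ell_k$ satisfy
\begin{equation}\label{mk}
2^{k+1}H(\ell_{k+1})\le\frac{h_{k+1}}3,\qquad n\Lambda\lambda_k\le\frac12,\qquad
q_k\ell_{k+1}\le\ell_k .
\end{equation}
Let $\Delta_k$ be the value of $\Delta$ which corresponds to $m_k$. Finally, let
\[
a_0=1,\qquad a_{k+1}=\frac{C_0\Lambda\lambda_k}{M\Delta_k}\,a_k,\qquad
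A_k=\frac{a_k}{\ell_k}.
\]
Then $A_{k+1}=C_1A_k/\Delta_k$, and so
\begin{equation}\label{amp}
a_k\le2^{-k}\ \text{ in (a)},\qquad A_k=C_1^kA_0\ \text{ in (b)},\qquad
A_k=2^{-k}A_0\ \text{ in (c)}.
\end{equation}

\subsection*{The cells}
A \emph{cell} $c$ of generation $k$ consists of an interval $I_c=[t_c,t_c+h_k]$,
a centre $x_c$, a direction $i_c$ and a profile $\varphi_c$. We associate to it
the cubes $P_c=x_c+\ell_kP$ and $Q_c=x_c+\ell_kQ$, and
\[
R_c(x)=a_k\,\varphi_c\Big(\frac{x-x_c}{\ell_k}\Big)e_{i_c},\qquad
f_c=\diver R_c .
\]
Note that $|f_c|\le A_k$. Generation $0$ has a single cell $c_0$, with
$I_{c_0}=[0,T]$ and any nonzero profile. To each cell we now attach a vector
field and finitely many children.

Let $w_j$ be the fields of Proposition \ref{squeeze} for the direction $i_c$. Set
$r_j=5^{-j}\ell_k$ and $\tau_j=2^kr_j/\omega(r_j)$ for $0\le j\le m_k$. By
\eqref{mk}, $\sum_j\tau_j\le h_k/3$. On consecutive intervals $[s_j,s_j+\tau_j]$
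starting at $s_0=t_c$, we define
\[
b_c(t,x)=\frac{\ell_k}{\tau_j}\,
w_j\Big(\frac{t-s_j}{\tau_j},\frac{x-x_c}{\ell_k}\Big).
\]
We set $b_c=0$ in the rest of the first two thirds of $I_c$ and outside $I_c$. In
the last third we set $b_c(t,x)=-b_c(2t_c+h_k-t,x)$. The flow of $b_c$ over the
first third is a rescaled copy $\Psi_c$ of $\Psi$, and over the last third it is
$\Psi_c^{-1}$. By \eqref{wj} and $\omega(r_j)\le1$, in the $j$-th step and in its
reversal
\begin{equation}\label{bc}
|b_c|+r_j|Db_c|+r_j|\di_tb_c|\le3\Lambda'\,2^{-k}\omega(r_j).
\end{equation}

Let $V$ be the field of Proposition \ref{squeeze}(ii) for $\varphi_c$, and let
$W(x)=a_kV((x-x_c)/\ell_k)$. Consider the triples $(z,i,\mu)$ with
$1\le i\le n$, $1\le\mu\le M$, and $z\in\Z^n$ such that
$\chi((x-x_c)/\ell_{k+1}-z)\,W(x)\not\equiv0$. Each triple gives a \emph{child}
$c'$ of $c$, with centre $x_c+\ell_{k+1}z$, direction $i$, and
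\[
R_{c'}(x)=\frac1M\,\chi\Big(\frac{x-x_c}{\ell_{k+1}}-z\Big)W_i(x)\,e_i .
\]
This corresponds to
$\varphi_{c'}(y)=\frac{\Delta_k}{C_0\Lambda\lambda_k}\,\chi(y)\,
V_i(\eps\lambda_k(z+y))$, which is a profile by Proposition \ref{squeeze}(ii).
Since $\sum_{c'}R_{c'}=W$, we obtain from \eqref{pushflux} and \eqref{mk}
\begin{equation}\label{children}
\sum_{c'}f_{c'}=(\Psi_c)_\sharp f_c,\qquad
\sum_{c'}\|R_{c'}\|_{L^1}\le n\|W\|_{L^1}\le\frac12\|R_c\|_{L^1}.
\end{equation}
We claim that
\begin{equation}\label{inside}
\overline{Q_{c'}}\subset\Psi_c(P_c)\subset Q_c .
\end{equation}
Indeed, $Q_{c'}$ contains a point of $\Psi_c(x_c+\ell_kP_0)$. Take a segment in
$\overline{Q_{c'}}$ which starts at that point. As long as it stays in
$\Psi_c(P_c)$, its preimage has length at most
$2\sqrt nL\ell_{k+1}\Lambda/\lambda_k=\sqrt nL\ell_k/N<\ell_k$. So the preimage
cannot reach $\di P_c$.

It remains to assign times to the children. Divide the middle third of $I_c$ into
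$N$ equal \emph{blocks}, labelled by $(i,\mu,z\bmod5)$. Divide each block into
$q_k^n$ equal \emph{slots}, labelled by $z\bmod q_k$. The slots have length
$h_{k+1}$, and $I_{c'}$ is the slot whose labels are those of $c'$. Then:
\begin{itemize}
\item[(S1)] children in the same block have pairwise disjoint cubes $P_{c'}$;
\item[(S2)] children in the same slot have pairwise disjoint cubes $Q_{c'}$,
whose total volume is at most $2^{-k}|Q_c|$;
\item[(S3)] if $n=1$, there are at most $Mq$ children, and at most one in each
slot.
\end{itemize}
For the volume bound in (S2), note that the open cubes of side $q_k\ell_{k+1}$
about the centres are disjoint. By \eqref{mk} they lie in the concentric double
of $Q_c$, so the total volume is at most $(4L/q_k)^n|Q_c|$. For (S3), note that
$|z|<1/\eps+1$ when $n=1$.

Let $\Cell_k$ be the finite set of cells of generation $k$. By induction, two
intervals of generation $k$ either coincide or have disjoint interiors, and
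distinct cells with the same interval have disjoint cubes $Q_c$. The sets
\[
O_k(t)=\bigcup\{Q_c:\ c\in\Cell_k,\ t\in\operatorname{int}I_c\}
\]
decrease with $k$. By (S2),
\begin{equation}\label{vol}
|O_k(t)|\le2^{-k(k-1)/2}\,|Q_{c_0}| .
\end{equation}

\subsection*{The vector field and its trajectories}
We define
\[
b^k=\sum_{j<k}\sum_{c\in\Cell_j}b_c,\qquad b=\lim_{k\to\infty}b^k .
\]
Cells of one generation with the same interval have the same steps and disjoint
supports, and $b_c$ vanishes at the ends of each step. By concavity,
$\min\{1,s/r\}\,\omega(r)\le\omega(s)$ for all $r,s>0$. Hence \eqref{bc} shows
that $b^{k+1}-b^k$ satisfies \eqref{modb} with constant $C2^{-k}$. So the limit
is uniform, $b$ has compact support and satisfies \eqref{modb}, and
$\diver b=0$ in case (b).

During an interval of generation $k$ we have $b^k=0$, and $b(t,\cdot)$ is
supported in a fixed compact subset of the union of the corresponding cubes
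$Q_c$. Thus each $Q_c$ is invariant during $I_c$, and points outside these cubes
are at rest. On $Q_c$, the field $b$ equals $b_c$ in the first and last thirds of
$I_c$. In the middle third it is supported in $\Psi_c(P_c)$, by \eqref{inside}.

\begin{lemma}\label{return}
If $\gamma$ is any trajectory of $b$ on the interval $I_c$ of a cell
$c\in\Cell_k$, then $\gamma(t_c+h_k)=\gamma(t_c)$.
\end{lemma}

\begin{proof}
Replacing $c$ by another cell with the same interval, we may assume that
$\gamma(t_c)\in Q_c$, since otherwise $\gamma$ is constant. If
$\gamma(t_c)\notin P_c$, then $\gamma$ rests outside $\Psi_c(P_c)$ during the
middle third, and so it returns to its starting point. If $\gamma(t_c)\in P_c$,
then $\gamma$ stays in $\Psi_c(P_c)$ during the middle third, and so it ends in
$P_c$. Therefore the number
\[
\delta_k=\ell_k^{-1}\sup|\gamma(t_c+h_k)-\gamma(t_c)|,
\]
where the supremum is over all $c\in\Cell_k$ and all trajectories, is at most
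$4\sqrt n$.

Let $\gamma(t_c)\in P_c$, and observe $\gamma$ at the endpoints of the slots. We
apply the previous paragraph to the children of $c$. The position can change
across a slot only if it lies in $P_{c'}$ for a child $c'$ of that slot, and then
it remains in $P_{c'}$. By (S1), this happens at most once in each block. So
the positions at the two ends of the middle third are joined by at most $N$
segments. Each has length at most $\delta_{k+1}\ell_{k+1}$, and each lies in
$\Psi_c(P_c)$ by \eqref{inside}. Pulling the segments back by $\Psi_c$, and using
Proposition \ref{squeeze}(i), we get
\[
|\gamma(t_c+h_k)-\gamma(t_c)|
\le N\,\frac{\Lambda}{\lambda_k}\,\delta_{k+1}\,\eps\lambda_k\ell_k
=\frac12\,\delta_{k+1}\ell_k .
\]
Thus $\delta_k\le\delta_{k+1}/2$ for all $k$. Since the sequence is bounded, it
vanishes identically.
\end{proof}

\noindent
Let $X_t^k$ be the smooth flow of $b^k$ starting at time $0$. Let $Z_k$ be the
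set of times which are not interior to an interval of generation $k$. By Peano's
theorem there is a trajectory of $b$ through each point, and every trajectory
extends to all of $\R$. We have $b=b^k$ at times in $Z_k$, so Lemma \ref{return}
gives
\begin{equation}\label{Zk}
\gamma(t)=X^k_t(\gamma(0))\qquad\text{for every trajectory $\gamma$ and every }
t\in Z_k .
\end{equation}
The union of the sets $Z_k$ is dense. Hence $\gamma$ is determined by
$\gamma(0)$, and we may write $\gamma(t)=X_t(\gamma(0))$. Also $X_T$ is the
identity, and $|X_t-X^k_t|\le h_k\|b\|_\infty$.

Suppose that two trajectories $\gamma,\tilde\gamma$ meet at a time in $[0,T]$.
Following first $\gamma$ and then $\tilde\gamma$ gives a trajectory, so
$\gamma(0)=\tilde\gamma(T)=\tilde\gamma(0)$, and $\gamma=\tilde\gamma$. Since
$b=0$ for $t\notin[0,T]$, exactly one trajectory passes through each point of
$\R\times\RN$. The maps $X_t$ are continuous bijections, equal to the identity
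outside a compact set, and so they are homeomorphisms.

\subsection*{The solution}
By \eqref{Zk}, $X_{t_c}=X^k_{t_c}$ is a diffeomorphism for $c\in\Cell_k$. If
$c'$ is a child of $c$, then $X_{t_{c'}}=\Psi_c\circ X_{t_c}$ on
$X_{t_c}^{-1}(Q_c)$. By \eqref{inside} and induction,
\begin{equation}\label{jac}
\det DX_{t_c}=\Delta_0\cdots\Delta_{k-1}\qquad\text{on }X_{t_c}^{-1}(Q_c).
\end{equation}
By \eqref{children}, the smooth functions $F_c=(X_{t_c}^{-1})_\sharp f_c$ satisfy
$F_c=\sum_{c'}F_{c'}$, the sum being over the children of $c$. We define
\[
\rho^k_t=(X_t)_\sharp\sum_{c\in\Cell_k,\ t_c<t}F_c .
\]
If $t\le t_c$, neither $c$ nor its children contribute at time $t$. If
$t\ge t_c+h_k$, they all do. Therefore
\begin{equation}\label{diff}
\rho^k_t-\rho^{k+1}_t=\sum_{c\in\Cell_k,\ t\in\operatorname{int}I_c}
(X_t)_\sharp\Big(\sum_{c'\text{ child of }c,\ t_{c'}\ge t}F_{c'}\Big),
\end{equation}
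and the term indexed by $c$ is supported in $Q_c$. Let $\mathcal Y$ be $L^1(\R)$
in case (a), $L^p(\RN)$ with any $1\le p<\infty$ in case (b), and $C_0(\RN)$ in
case (c).

\begin{lemma}\label{conv}
The sequence $\rho^k_t$ converges in $\mathcal Y$, uniformly in $t\in[0,T]$, to a
continuous curve $\rho:[0,T]\to\mathcal Y$.
\end{lemma}

\begin{proof}
It suffices to prove three things. First, $t\mapsto(X_t)_\sharp F$ is a
continuous curve in $\mathcal Y$ for each $F\in C_c^\infty(\RN)$, so that
$\rho^k$ is piecewise continuous. Second, the norms
$\sup_t\|\rho^k_t-\rho^{k+1}_t\|_{\mathcal Y}$ are summable. Third, the jumps of
$\rho^k$ tend to zero uniformly. The jump at time $t$ is the sum of the $f_c$
with $c\in\Cell_k$ and $t_c=t$. We shall use that $X_t$ and $X_t^k$ agree outside
the set $X_t^{-1}(O_k(t))=(X_t^k)^{-1}(O_k(t))$.

Let $n=1$. By (S3), $O_k(t)$ is empty or a single interval $Q_c$. By \eqref{jac},
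its preimage has length at most
$2L\ell_k/(\lambda_0\cdots\lambda_{k-1})=2L\ell_0\eps^k$. Thus
\[
\|(X_t)_\sharp F-(X^k_t)_\sharp F\|_{TV}\le4L\ell_0\eps^k\|F\|_\infty .
\]
Since $X^k$ is smooth, this gives the first claim. For $c\in\Cell_k$ we have
$\|F_c\|_{L^1}=\|f_c\|_{L^1}\le2a_k$. So the jumps are at most $2a_k$, and
\eqref{diff} has norm at most $2Mq\,a_{k+1}$. We conclude by \eqref{amp}.

Let $n\ge2$, and let $J^k(t,\cdot)$ be the smooth density of
$(X^k_t)_\sharp\Leb^n$. Outside $O_k(t)$ we have $J^{k+1}=J^k$. On $O_k(t)$,
\eqref{jac} and Proposition \ref{squeeze}(iii) give $J^k=d^{-nk}$ and
$0<J^{k+1}\le C_2d^{-nk}$, where $C_2\ge1$ depends only on the flow of $w_0$. In
case (b), $J^k\equiv1$. In case (c), $d>1$. So in both cases $J^k$ converges
uniformly to a continuous function $J$, with $J\le C_2d^{-nk}$ on $O_k(t)$.
Since $X^k\to X$ uniformly, $(X_t)_\sharp\Leb^n=J(t,\cdot)\Leb^n$. Hence
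\[
(X_t)_\sharp F=J(t,\cdot)\,F\circ X_t^{-1},
\]
which gives the first claim. By \eqref{jac}, $|F_{c'}|\le d^{n(k+1)}A_{k+1}$ for
$c'\in\Cell_{k+1}$. By (S1), at each point at most $N$ children of a given cell
have $F_{c'}\ne0$. So \eqref{diff} yields
\[
|\rho^k_t-\rho^{k+1}_t|\le C_2\,d^n N\,A_{k+1}\,\mathbf 1_{O_k(t)} .
\]
Each jump of $\rho^k$ is bounded by $A_k$ and is supported in a set of the form
$O_k(t)$. By \eqref{amp} and \eqref{vol}, both the differences and the jumps have
norm at most $C\,C_1^k\,2^{-k(k-1)/(2p)}$ in case (b), and at most $C2^{-k}$ in
case (c). These bounds are summable.
\end{proof}

\noindent
All the $\rho^k_t$ are supported in $Q_{c_0}$. Let
$\xi\in C_c^\infty([0,T)\times\RN)$. The chain rule along the trajectories gives
\[
\int_0^T\!\!\int\big(\di_t\xi+\langle b,\nabla\xi\rangle\big)\rho^k_t\,dx\,dt
=-\sum_{c\in\Cell_k}\int\xi(t_c,\cdot)\,f_c\,dx
=\sum_{c\in\Cell_k}\int\langle\nabla\xi(t_c,\cdot),R_c\rangle\,dx .
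\]
By \eqref{children}, the right hand side is at most
$2^{-k}\|\nabla\xi\|_\infty\|R_{c_0}\|_{L^1}$ in absolute value. Letting
$k\to\infty$, we see that $\rho$ is a weak solution of \eqref{ce} with zero
datum. For $k\ge1$ we have $\rho^k_t=0$ when $t\le T/3$. On the other hand
$\rho^k_T=F_{c_0}=f_{c_0}$ for every $k$. Thus $\rho_t=0$ for $t\le T/3$, and
$\rho_T=f_{c_0}\ne0$. Since $\rho$ is continuous in time, Theorem \ref{thmN} is
proved. \qed

\section{Autonomous fields and optimality}\label{further}

\noindent
In cases (b) and (c) the functions $\rho_t$ have zero mean, support in a fixed
cube and bounded $L^2$ norms. So uniqueness also fails in $L^\infty(0,T;H^1)$,
where $H^1$ is the Hardy space studied in \cite{CJMO}. Moreover, the time
dependence of $b$ can be removed at the price of one dimension.

\begin{corollary}\label{auto}
Let $\omega$ be as in Theorem \ref{thmN}. There is a bounded autonomous field on
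$\RN$, with modulus $C\omega$ and a unique flow, for which \eqref{ce} has a
nonzero solution with zero datum. For $n=2$ the solution is in
$C([0,T];L^1)$. For $n\ge3$ one can have either property \textup{(b)} or property
\textup{(c)} of Theorem \ref{thmN}.
\end{corollary}

\begin{proof}
Take $b$ and $\rho$ from Theorem \ref{thmN} in dimension $n-1$, and extend $\rho$
by zero to negative times. Let $\zeta$ be smooth, zero on $(-\infty,0]$ and
positive on $(0,\infty)$. For $(z,x)\in\R\times\R^{n-1}$ set
\[
\tilde b(z,x)=(1,b(z,x)),\qquad\tilde\rho(t,z,x)=\zeta(t-z)\,\rho(z,x).
\]
The orbits of $\tilde b$ are the graphs of the trajectories of $b$. The function
$\tilde\rho$ solves the equation, vanishes at $t=0$, and does not vanish at
$t=T$.
\end{proof}

\noindent
For $n=1$ there is no such example \cite{BG}. Our last result shows that the
other restrictions on exponents and dimensions are also needed. By (i), the space
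$L^1$ in Theorem \ref{thmN}(a) cannot be replaced by any $L^p$, $p>1$, for a
modulus such as $\omega(r)\sim r\log^2(1/r)$, and it cannot be replaced by
$L^\infty$ for any modulus. By (ii), which is well known, $p=\infty$ is
impossible in Theorem \ref{thmN}(b). By (iii), autonomous divergence free
examples need $n\ge3$.

\begin{proposition}\label{optimal}
Let $b$ be bounded and continuous, and let $\rho$ be a weak solution of
\eqref{ce} with $\rho_0=0$. Then $\rho=0$ in each of the following cases.
\begin{itemize}
\item[(i)] $n=1$, $\rho\in L^\infty(0,T;L^p)$ has compact support,
$1<p\le\infty$, and $b$ has a spatial modulus $\omega(r)=o(r^{1/p})$ as $r\to0$.
\item[(ii)] $b$ and $\rho$ have compact support, $\diver b=0$, trajectories are
unique, and $\rho$ is bounded.
\item[(iii)] $n=2$, $b$ is autonomous, $\diver b=0$, and trajectories are unique.
\end{itemize}
\end{proposition}

\begin{proof}
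(i) The primitive $u(t,x)=\int_{-\infty}^x\rho(t,y)\,dy$ satisfies
$\di_tu+b\rho=0$ and $u(0,\cdot)=0$. For $u^\alpha=\eta_\alpha*u$, H\"older's
inequality gives
\[
|\di_tu^\alpha+b\,\di_xu^\alpha|
=\Big|\int\big(b(t,x)-b(t,y)\big)\eta_\alpha(x-y)\rho(t,y)\,dy\Big|
\le C\,\omega(\alpha)\,\alpha^{-1/p}.
\]
Integrating along any trajectory which ends at $(t,x)$, we find that
$u^\alpha\to0$ uniformly. Hence $u=0$.

(ii) Let $K=\|\rho\|_\infty$ and let $R$ be large. Then $K\mathbf 1_{B_R}$ and
$K\mathbf 1_{B_R}+\rho$ are nonnegative finite solutions with the same datum. By
the superposition principle, both are the push-forward of this datum under the
flow.

(iii) Extend $\rho$ by zero to $t<0$. Let $h\in C^1(\R^2)$ be a stream function
of $b$, so that $\langle b,\nabla h\rangle=0$. Near a point where $b_1\ne0$, the
pair $(x_1,h)$ is a $C^1$ chart. With $s=\int dx_1/b_1(x_1,h)$, the pair $(s,h)$
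is a topological chart in which the flow is translation in $s$. A smooth function
of $(t,s,h)$ with small support is continuous in $(t,x_1,h)$, together with its
derivatives in $t$ and $x_1$. Mollifying it in $h$ shows that it is an admissible
test function. Thus $\di_t\rho+\di_s\rho=0$ in this chart. The same argument
applies where $b_2\ne0$. So, in the region $\{b\ne0\}$, the support of $\rho$ is
invariant under the flow of $(1,b)$. By uniqueness, a backward trajectory which
starts in this region stays in it, and it reaches negative times. Hence $\rho$ is
concentrated on $\{b=0\}$. The equation then reads $\di_t\rho=0$, and so
$\rho=0$.
\end{proof}

\end{document}
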